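\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pure}{\mathrm{pure}}

\begin{document}

\title{Residues of higher modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
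We prove that the cohomology of a Siegel modular variety of genus $g\geq 3$
with coefficients of highest weight $\lambda_1>\lambda_2\geq\cdots$
splits, in every degree below $3g-3$, into its pure part and a Tate part
generated by Eisenstein symbols on product loci.
This proves Beilinson's Hodge conjecture for the higher Chow groups in that range.
For constant coefficients and $g\geq 4$, Ma's higher modular units span
asymptotically all of the impure cohomology in degree $2g-1$.
For every $g\geq 2$ they produce, at level $N$, at least a constant times $N^{4g-1}$
independent higher Chow cycles on the Satake compactification when $N$ is large,
which settles the symplectic case of a problem left open by Ma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

In cohomological terms, the Manin-Drinfeld theorem (\cite{Man}, \cite{Dr}, \cite{El}) says that
$H^1$ of an open modular curve is the direct sum of its pure part and
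the span of the logarithmic derivatives of modular units.
Beilinson \cite{Be1} extended this to all the standard local systems by means of his Eisenstein symbols.
In higher dimension, Ma \cite{Ma} proved that cusps of equal dimension are proportional
in the rational Chow group, and derived from this certain higher Chow cycles, the \textit{higher modular units}.
On a Siegel modular variety, such a cycle is a modular unit on the first factor
of a product locus of type $\mathcal{A}_1\times\mathcal{A}_{g-1}$.
He left open whether their span has dimension at least the number of maximal cusps,
in which case some of their combinations extend over the compactification.

The aim of this paper is to find what these cycles generate in cohomology.
They turn out to see not only the maximal cusps but also elliptic cusp forms,
through the cusps of corank $2$.
This makes them numerous enough to extend the theorems of Manin, Drinfeld and Beilinson to higher genus.

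Let $\Lambda$ be a unimodular symplectic lattice of rank $2g\geq 4$
and $\G=\Sp(\Lambda,N)$ the principal congruence subgroup of level $N\geq 3$.
Let $Y=\G\backslash\D$ be the Siegel modular variety,
$X$ its Satake compactification, and $A\to Y$ the universal abelian scheme.
A highest weight $\lambda=(\lambda_1\geq\cdots\geq\lambda_g\geq0)$ defines
a variation of $\Q$-Hodge structure $V_\lambda$ of weight $|\lambda|=\sum\lambda_i$.
The group $H^i(Y,V_\lambda)$ is a direct summand of $H^{i+|\lambda|}(A^{|\lambda|},\Q)$,
where $A^{|\lambda|}$ is the fiber power.
Its weights are $\geq i+|\lambda|$, and we write $H^i_{\pure}(Y,V_\lambda)$ for the part of weight $i+|\lambda|$.
The graded polynomial ring $R=\Q[\mathrm{ch}_1,\mathrm{ch}_3,\mathrm{ch}_5,\cdots]$
acts on the cohomology through the Chern character of the Hodge bundle.
Its piece $R^j$ raises the degree by $2j$, and we put $R^j=0$ if $j\notin\Z_{\geq0}$.

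For $\lambda=(a,b,0,\cdots,0)$, let
\begin{equation*}
\Eis_\lambda\subset H^{2g-1}(Y,V_\lambda)
\end{equation*}
be the span of the Eisenstein symbols for $\Sym^{a-b}$ pushed forward from all product loci
(see \S\ref{sec: symbol}).
We put $\Eis_\lambda=0$ if $\lambda_3>0$.
With $J_n(N)=N^n\prod_{p|N}(1-p^{-n})$, we set
\begin{equation*}
t=\frac{J_{2g}(N)}{2}, \qquad
s_\lambda=t\cdot J_{2g-2}(N)\cdot\frac{(a+b+2g-1)N-6}{12}.
\end{equation*}
Here $t$ is the number of maximal cusps of $X$, and
$s_\lambda$ is $2\dim S_{a+b+2g}(\G(N))$ times the number of cusps of corank $2$.
Let $t_\lambda=t$ if $b=0$ and $t_\lambda=0$ if $b>0$.
Finally, let $\nu$ be the index of $\{z\,|\,z^2=\pm1\}$ in $(\Z/N)^\times$.
It tends to infinity with $N$.

We prove three theorems.

\begin{theorem}[the case $\lambda_1>\lambda_2$]\label{thm: main}
Let $g\geq3$, $\lambda_1>\lambda_2$ and $i<3g-3$. Put $j=(i-2g+1)/2$.
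Then we have a decomposition of mixed Hodge structures
\begin{equation*}
H^i(Y,V_\lambda)=H^i_{\pure}(Y,V_\lambda)\oplus R^j\cdot\Eis_\lambda.
\end{equation*}
For $\lambda=(a,b,0,\cdots,0)$ the second summand consists of
$(s_\lambda+t_\lambda)\dim R^j$ copies of $\Q(-a-g-j)$,
and all its elements are classes of cycles in $CH^{a+g+j}(A^{a+b},a-b+1)_\Q$.
\end{theorem}

\begin{theorem}[the case $\lambda_1=\lambda_2$]\label{thm: parallel}
Let $\lambda_1=\lambda_2$. Assume either $g\geq6$ and $i<3g-3$, or $g\geq4$ and $i\leq 2g-1$.
If $\lambda_3>0$, then $H^i(Y,V_\lambda)$ is pure. If $\lambda_3=0$ and $j$ is as above, then
\begin{equation*}
(1-\nu^{-1})s_\lambda\dim R^j \leq \dim (R^j\cdot\Eis_\lambda) \leq
\dim\frac{H^i(Y,V_\lambda)}{H^i_{\pure}(Y,V_\lambda)} \leq (s_\lambda+t_\lambda)\dim R^j.
\end{equation*}
\end{theorem}

\begin{theorem}[higher modular units]\label{thm: units}
Let $g\geq2$ and $d=g(g-1)/2$.
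The span of the higher modular units in $CH_d(Y,1)_\Q$ has dimension $\geq(1-\nu^{-1})s_0$.
This exceeds $t$ unless $N$ divides $24$ or $10$.
The image of $CH_d(X,1)_\Q$ in $H^{2g-1}(Y,\Q)$ has dimension $\geq(1-\nu^{-1})s_0-t+1$.
\end{theorem}

As $N$ grows, $s_\lambda$ has order $N^{4g-1}$ while $t$ has order $N^{2g}$.
Thus the two bounds in Theorem \ref{thm: parallel} are asymptotically equal.
The gap between them comes mainly from cusp forms of trivial central character,
and we do not determine it.

Beilinson's Hodge conjecture (\cite{Be2}, as amended in \cite{Ja}) predicts that
\begin{equation*}
CH^p(Z,q)_\Q\to \mathrm{Hom}_{\mathrm{MHS}}(\Q(-p),H^{2p-q}(Z,\Q))
\end{equation*}
is surjective for every smooth variety $Z$ defined over a number field.
See \cite{A-K}, \cite{A-S} for known cases with $p=q$.
Theorem \ref{thm: main} proves it, for all $q>0$, on the summands $H^i(Y,V_\lambda)$
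with $\lambda_1>\lambda_2$ and $i<3g-3$.
We say nothing about $q=0$, the usual Hodge conjecture.

For $b=0$, motivic classes in $H^{2g-1}(Y,V_\lambda)$ are also provided by the abelian polylogarithm
(\cite{Ki}, \cite{Fa}), and Lemma \cite{Le2} proved that some of them are nonzero.
Products of Eisenstein symbols were pushed forward to Siegel varieties in \cite{Le1} and \cite{C-L-R}
in order to study regulators; our concern is the Betti class.
The occurrence of elliptic cusp forms in the Eisenstein cohomology is known from Harder's work \cite{Ha} in genus $2$,
and is visible in the formula proposed in \cite{B-F-G} for genus $3$.
The product loci themselves, which lie in degree $2g-2$, are related to modular forms of weight $2g$ in \cite{G-G-I}.

The proof compares two dimensions.
After defining the classes in \S\ref{sec: symbol},
we show in \S\ref{sec: residue} that their residues at the cusps of corank $2$ are sums of modular symbols,
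in the spirit of the boundary formula of Funke and Millson \cite{F-M} for special cycles.
In \S\ref{sec: Radon} we recognize these sums as a Radon transform and invert it.
This bounds $\dim\Eis_\lambda$ from below.
In \S\ref{sec: bound} we bound the impure cohomology from above by Franke's filtration.
The two bounds agree when $\lambda_1>\lambda_2$, and the theorems are deduced in \S\ref{sec: proof}.

We write $H=\Lambda_\Q$ and identify it with its dual by the symplectic form $(\:,\:)$.
The Siegel space of a symplectic space $W$ is denoted by $\D_W$,
and $\ee(z)=\exp(2\pi iz)$.
Powers of $2\pi i$ in Betti classes are ignored.
In \S\ref{sec: symbol} -- \S\ref{sec: Radon} we fix $\lambda=(a,b,0,\cdots,0)$ and put
\begin{equation*}
V=V_\lambda,\qquad k=a-b,\qquad m=a+b+2g-2.
\end{equation*}

\section{Eisenstein symbols}\label{sec: symbol}

In this section we define $\Eis_\lambda$.
Let $W\subset H$ be a nondegenerate plane, $L=\Lambda\cap W$, and $M$ a full lattice in $W^\perp$.
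For a sufficiently divisible multiple $N'$ of $N$, the groups
$\G'=\Sp(L,N')$ and $\G''=\Sp(M,N')$ satisfy $\G'\times\G''\subset\G$.
Putting $Y'=\G'\backslash\D_W$ and $Y''=\G''\backslash\D_{W^\perp}$,
we obtain a finite unramified morphism of codimension $g-1$
\begin{equation*}
f\colon Y'\times Y''\to Y.
\end{equation*}
These are the \textit{product loci}.

A cusp of $Y'$ is given by a primitive vector $v\in L$.
Choose $v^*\in W$ with $(v,v^*)=1$.
The restriction of a class $u\in H^1(Y',\Sym^kW)$ to the loop around this cusp lies in
the space of coinvariants $\Sym^k(W/\Q v)$. We write it as $c_v(u)(v^*)^k$.
Let $E\to Y'$ be the universal elliptic curve.

\begin{theorem}[\cite{Man}, \cite{Dr}, \cite{Be1}]\label{thm: Beilinson}
Let a rational number $c_v$ be given for each cusp of $Y'$, with $\sum c_v=0$ if $k=0$.
Then there is $u\in H^1(Y',\Sym^kW)$ with $c_v(u)=c_v$
which is the class of an element of $CH^{k+1}(E^k,k+1)_\Q$.
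\end{theorem}

We call such $u$ an \textit{Eisenstein symbol}.
For $k=0$ it is a multiple of $d\log$ of a modular unit.

We realize $V$ as the Cartan component of $\Sym^kH\otimes\Sym^b(\wedge^2H)$
and write $\mathrm{pr}$ for the projection to $V$.
The element $\omega_W=v\wedge v^*$ depends only on $W$, so the map
\begin{equation*}
\iota\colon\Sym^kW\to V,\qquad p\mapsto\mathrm{pr}(p\otimes\omega_W^b),
\end{equation*}
is equivariant for $\Sp(W)\times\Sp(W^\perp)$.
We regard $u$ as a class on $Y'\times Y''$, and define $\Eis_\lambda$ as the span of the classes
\begin{equation*}
f_*\iota(u)\in H^{2g-1}(Y,V)
\end{equation*}
for all $W,M,N'$ and all Eisenstein symbols $u$.

\begin{lemma}\label{lem: motivic}
Every element of $R^j\cdot\Eis_\lambda$ is the class of a cycle in $CH^{a+g+j}(A^{a+b},k+1)_\Q$.
Hence $R^j\cdot\Eis_\lambda$ is a sum of copies of $\Q(-a-g-j)$ and meets the pure part trivially.
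\end{lemma}

\begin{proof}
The tensor $\omega_W$ is a multiple of the class of the Poincar\'e bundle on $E^2$.
Therefore $u\otimes\omega_W^{\otimes b}$ comes from $CH^{a+1}(E^{a+b},k+1)_\Q$.
There is a homomorphism $f^*A\to E$ over $Y'\times Y''$ inducing a nonzero multiple of the inclusion $W\subset H$.
We pull back our cycle by this homomorphism and push it forward by the finite map $f^*A^{a+b}\to A^{a+b}$.
This realizes $f_*(u\otimes\omega_W^{\otimes b})\in H^{2g-1}(Y,H^{\otimes(a+b)})$ in $CH^{a+g}(A^{a+b},k+1)_\Q$.
The projector onto $V$ is a combination of permutations and contractions with the polarization,
so it is induced by an algebraic correspondence over $Y$ (\cite{An}).
The classes in $R^j$ are algebraic.
Finally, $2(a+g+j)$ exceeds the weight $(2g-1+2j)+(a+b)$ of the pure part by $k+1$.
\end{proof}

\section{Residue at cusps of corank $2$}\label{sec: residue}

In this section we define a residue map from $H^{2g-1}(Y,V)$ to a space of modular symbols
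and evaluate it on $f_*\iota(u)$.

\subsection{Modular symbols}\label{ssec: modular symbol}

Cusps of corank $2$ correspond to $\G$-orbits of isotropic planes $I\subset H$.
The stabilizer of $I$ in $\G$ acts on $I$ through the principal congruence subgroup
$\G_I\simeq\G(N)$ of $\mathrm{SL}(I\cap\Lambda)$.
Let $\HH_I$ be the hyperbolic plane of $\mathrm{SL}(I_\R)$, whose cusps are the lines of $I$,
and let $B_I=\G_I\backslash\HH_I$. We put
\begin{equation*}
S_I=\Sym^mI\otimes(\det I)^{-a},\qquad
\MM=\bigoplus_{I\bmod\G}H_1^{BM}(B_I,S_I).
\end{equation*}
For a basis $v,x$ of any isotropic plane, let $\{v,x\}$ be the geodesic from $\Q v$ to $\Q x$, and set
\begin{equation*}
[v,x]=\{v,x\}\otimes v^bx^{m-b}(v\wedge x)^{-a}\in\MM.
\end{equation*}
This symbol depends only on the $\G$-orbit of $(v,x)$.
It has degree $2g-2$ in $x$, so that
\begin{equation}\label{eqn: even}
[v,-x]=[v,x].
\end{equation}

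By a \textit{frame} we mean a basis of $I\cap\Lambda$ for an isotropic plane $I$.
The group $\Sp(\Lambda)$ acts transitively on frames,
and two frames are $\G$-equivalent if and only if they are congruent modulo $N$.
The same holds for primitive vectors.
There are $NJ_{2g}(N)J_{2g-2}(N)$ frames modulo $N$,
and the image of $\GL_2(\Z)$ in $\GL_2(\Z/N)$, of order $2NJ_2(N)$, acts freely on them.
Since $2\dim S_{m+2}(\G(N))=J_2(N)((m+1)N-6)/12$, we find that
\begin{equation}\label{eqn: s}
\sum_{I\bmod\G}2\dim S_{m+2}(\G_I)=s_\lambda.
\end{equation}

\subsection{The residue map}\label{ssec: residue map}

Fix $I$. Let $P\subset\Sp(H)$ be its stabilizer and $U$ the unipotent radical of $P$.
Under $\mathfrak{sp}(H)=\Sym^2H$, the Lie algebra of $U$ is $\uu=I\cdot I^\perp$, of dimension $4g-5$.
Put $H_0=I^\perp/I$ and $\Lambda_0=(I^\perp\cap\Lambda)/(I\cap\Lambda)$.

We say that $W$ is \textit{adapted} to $I$ if $I$ has a basis $v,x$ with $v\in W$ and $x\in W^\perp$.
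In that case we can take a symplectic basis $e_1,e_1^*,\cdots,e_g,e_g^*$ of $H$ with
$e_1=v$, $e_1^*=v^*\in W$ and $e_2=x$.
The Heisenberg algebra $\uu\cap\mathfrak{sp}(W^\perp)$ has the volume element
\begin{equation*}
\eta=x^2\wedge xe_3\wedge xe_3^*\wedge\cdots\wedge xe_g\wedge xe_g^*\in\wedge^{2g-3}\uu.
\end{equation*}
Since this algebra kills the image of $\iota$,
the chain $\eta\otimes\iota((v^*)^k)$ is a cycle in the complex computing $H_*(\uu,V)$.

\begin{lemma}\label{lem: Kostant}
There is a $P(\Q)$-equivariant map $\pi_I\colon H_{2g-3}(\uu,V)\to S_I$ such that, for all $(v,x,W)$ as above,
\begin{equation*}
\pi_I(\eta\otimes\iota((v^*)^k))=v^bx^{m-b}(v\wedge x)^{-a}.
\end{equation*}
\end{lemma}

\begin{proof}
As $P(\Q)$ is transitive on the triples $(v,x,W)$, it suffices to treat one of them.
We give $H$ the inner product for which the above basis is orthonormal.
Then $\mathrm{pr}$ is an orthogonal projection,
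and the class of a cycle is given by its orthogonal projection to the harmonic chains.

The vector $\theta=(e_1^*)^k\otimes(e_1^*\wedge e_2)^b$ is an extremal weight vector of $V$.
By Kostant's theorem (\cite{Ko}, Theorem 5.14),
applied to the Weyl group element that changes the sign of the second coordinate,
$\eta\otimes\theta$ is harmonic and generates an irreducible summand of $H_{2g-3}(\uu,V)$ under $\GL(I)\times\Sp(H_0)$.
This vector is $\Sp(H_0)$-invariant and is a lowest weight vector for $\GL(I)$ of weight
$(-a,b+2g-2)=(-a,m-a)$.
So the summand is isomorphic to $S_I$. Let $\pi_I$ be the orthogonal projection to it.

Our cycle has weight $(-k,2g-2)=(b-a,m-b-a)$.
Hence its image is a multiple of $v^bx^{m-b}(v\wedge x)^{-a}$,
and we only have to show that the image is nonzero.
Consider the rotation in $\GL(I_\R)$ which sends
\begin{equation*}
e_2\mapsto (\cos\alpha) e_2-(\sin\alpha) e_1,\qquad e_1^*\mapsto(\cos\alpha) e_1^*+(\sin\alpha) e_2^*.
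\end{equation*}
The inner product of the rotated $\eta\otimes\theta$ with $\eta\otimes(e_1^*)^k\otimes(e_1\wedge e_1^*)^b$
is a nonzero constant times
\begin{equation*}
(\cos\alpha)^{2g-2}\cdot(\cos\alpha)^k\cdot(\cos\alpha\sin\alpha)^b.
\end{equation*}
This does not vanish identically. Rescaling $\pi_I$ proves the lemma.
\end{proof}

We choose the maps $\pi_I$ compatibly with the action of $\Sp(H)$.
An integral splitting of $I\subset I^\perp\subset H$ gives
\begin{equation*}
\G\cap P=\G_U\rtimes(\G_I\times\G_0),\qquad
\D\simeq U(\R)\times\HH_I\times\R_{>0}\times\D_{H_0},
\end{equation*}
where $\G_0=\Sp(\Lambda_0,N)$.
The coordinate $\tau\in\R_{>0}$ is normalized so that the Hodge norm on $I$ is proportional to $\tau^{-1}$.
The theorems of van Est and Kostant give a decomposition
\begin{equation}\label{eqn: van Est}
H^i(\G\cap P,V)=\bigoplus_qH^{i-q}(\G_I\times\G_0,H^q(\uu,V))
\end{equation}
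which splits the Leray filtration and is linear over $H^*(\G_I\times\G_0,\Q)$ (see \cite{Sc} \S 2).
We restrict a class in $H^{2g-1}(Y,V)$ to $\G\cap P$ and take the component $q=2g-2$.
Poincar\'e duality $H^{2g-2}(\uu,V)\simeq H_{2g-3}(\uu,V)$ on $\G_U\backslash U(\R)$, followed by $\pi_I$, sends it to
\begin{equation*}
H^1(\G_I\times\G_0,S_I)=H^1(\G_I,S_I)\simeq H_1^{BM}(B_I,S_I).
\end{equation*}
The first equality holds because $S_I$ has no $\G_I$-invariants.
The two dualities together depend only on an orientation of $U(\R)\times\HH_I$,
which we derive from the complex orientations of $\D$ and $\D_{H_0}$.
Summing over $I$, we obtain
\begin{equation*}
\Res\colon H^{2g-1}(Y,V)\to\MM.
\end{equation*}

\subsection{The residue formula}\label{ssec: residue formula}

For a primitive vector $v\in L$, let $M(v)$ be the image of $\Lambda\cap v^\perp$ under the projection $H\to W^\perp$.
It is isomorphic to $(\Lambda\cap v^\perp)/\Z v$, hence is a unimodular lattice.

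\begin{proposition}\label{prop: residue}
Let $u\in H^1(Y',\Sym^kW)$, and assume that $M(v)=M$ for every cusp $v$ with $c_v(u)\ne0$. Then
\begin{equation*}
\Res(f_*\iota(u))=C\sum_vc_v(u)\sum_x[v,x]
\end{equation*}
with a constant $C\neq0$. Here $v$ runs over the cusps of $Y'$ and
$x$ over the primitive vectors of $M$ modulo $N'$.
\end{proposition}

\begin{proof}
Fix $I$ and a compact core $B_I^c$ of $B_I$, obtained by removing small discs around the cusps.
For $\tau>0$ and $z_0\in\D_{H_0}$, let $S$ be the part of
\begin{equation*}
(\G_U\rtimes\G_I)\backslash(U(\R)\times\HH_I\times\{\tau\}\times\{z_0\})
\end{equation*}
lying over $B_I^c$.
The $I$-component of $\Res$ can be read off from the pullback by $S\to Y$, for any $\tau$ and $z_0$.
So we study the intersection of $S$ with the translates
$\D_{\gamma W}\times\D_{\gamma W^\perp}$, $\gamma\in\G$.

\begin{claim}
For $\tau$ large, every translate meeting $S$ satisfies
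$I=(I\cap\gamma W)\oplus(I\cap\gamma W^\perp)$.
\end{claim}

Indeed, let $p\colon H\to\gamma W$ be the projection.
There is $N_0>0$, independent of $\gamma$, with $N_0p(\Lambda)\subset\Lambda$.
At a point of the translate, $p$ is orthogonal for the Hodge norm.
At a point over $S$, the lattice $I\cap\Lambda$ has a basis of norm $O(\tau^{-1})$,
while the vectors of $\Lambda$ outside $I$ have norm bounded below independently of $\tau\geq1$.
Thus $N_0p$ maps this basis into $I$ when $\tau$ is large, which proves the claim.

There are now two possibilities: $I\subset\gamma W^\perp$, or $\gamma W$ is adapted to $I$.
In the first case $\gamma W$ maps to a nondegenerate plane of $H_0$, and $z_0$ lies on the corresponding product locus.
This is impossible for $g=2$, and we exclude it for $g\geq4$ by taking $z_0$ very general.
For $g=3$ the intersection is transverse, and its projection to $Y'$ is the constant map determined by $z_0$.
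So $u$ vanishes on it, and it contributes nothing.

In the second case we apply $\gamma^{-1}$ and consider a plane $\Q v\oplus\Q x$ to which $W$ is adapted.
The map $(\tau,z_0)$ is a submersion on $\D_W\times\D_{W^\perp}$, so the intersection is transverse.
It is the part over the core of
\begin{equation*}
\{v,x\}\times T_v\times T_x,
\end{equation*}
where $T_v$ is the loop around the cusp $v$ of $Y'$
and $T_x$ is the Heisenberg nilmanifold at the cusp $x$ of $Y''$.
The restriction of $\iota(u)$ to this manifold is Poincar\'e dual to
$c_v(u)\cdot(\{v,x\}\times T_x)\otimes\iota((v^*)^k)$.
We may suppose that $c_v(u)\neq0$, and take $x$ primitive in $M=M(v)$.
The fundamental class of $T_x$ is a positive multiple of $\eta$.
The multiple does not depend on $x$, because $\Sp(M)$ normalizes $\G''$ and is transitive on primitive vectors.
By Lemma \ref{lem: Kostant}, the contribution to $\Res$ is a nonzero constant times $c_v(u)[v,x]$.
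The sign is always the same, because $\Sp(H_\R)$ preserves our orientations and is transitive on the triples $(v,x,W)$.

It remains to count.
The translates are indexed by $(\G_U\rtimes\G_I)\backslash\G/(\G'\times\G'')$.
When $I$ runs over the planes modulo $\G$, the adapted cosets in
$(\G\cap P)\backslash\G/(\G'\times\G'')$ correspond bijectively to the pairs
formed by a cusp $v$ of $Y'$ and a maximal cusp $\pm x$ of $Y''$.
Since $M=M(v)$, we have $\Lambda_0\simeq(M\cap x^\perp)/\Z x$,
and the stabilizer of such a pair in $\G'\times\G''$ has image $\Sp(\Lambda_0,N')$ in $\G_0$.
Hence every pair occurs with the same multiplicity $[\G_0:\Sp(\Lambda_0,N')]$.
\end{proof}

\section{The Radon transform}\label{sec: Radon}

In this section we bound the dimension of $\Res(\Eis_\lambda)$ from below.
Let $\varphi$ be a linear form on $\MM_\C$.
For a primitive vector $v\in\Lambda$ and a nondegenerate plane $W\ni v$,
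let $\mathcal{R}\varphi(v,W)$ be the average of $\varphi([v,x])$
over the primitive vectors $x$ of $M(v)$ modulo $N'$.
This does not depend on $N'$, provided that $N'$ is sufficiently divisible.

\subsection{Inversion}\label{ssec: inversion}

By the Eichler-Shimura isomorphism for $H^1_c(B_I)$,
we can write $\varphi$ uniquely as the sum of a \textit{boundary part} and a \textit{cuspidal part}.
On the summand of $I$ these have the form
\begin{equation}\label{eqn: ES}
\varphi(\{v,x\}\otimes p)=\bigl(\beta_x(p)-\beta_v(p)\bigr)
+\int_v^x\bigl(F(z)p(z)dz+\overline{G(z)}p(\bar z)d\bar z\bigr).
\end{equation}
Here $F,G\in S_{m+2}(\G_I)$, and $(\beta_v)$ is a $\G_I$-equivariant family of linear forms on $S_I$,
indexed by the lines of $I$, such that $\beta_v$ kills the multiples of $v$.
Thus the boundary part has one free parameter for each $\G$-orbit of flags $\Q v\subset I$.
The cuspidal parts form a space of dimension $s_\lambda$ by \eqref{eqn: s}.

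\begin{proposition}\label{prop: inversion}
Suppose that $\mathcal{R}\varphi(v,W)=0$ for all $(v,W)$.
Then the cuspidal part of $\varphi$ vanishes,
and the boundary part lies in a fixed subspace of codimension $t_\lambda$.
\end{proposition}

\begin{proof}
Fix $v$ and a splitting $\Lambda\cap v^\perp=\Z v\oplus M_0$.
Every isotropic plane $I\ni v$ has a frame $(v,y)$ with $y\in M_0$ primitive.
We use the coordinate on $\HH_I$ in which $v$ is $i\infty$ and $y+\xi v$ is $\xi\in\Q$.
The polynomial $p(z)$ in \eqref{eqn: ES} is then obtained by the substitution
$v\mapsto1$, $y\mapsto-z$, $v\wedge y\mapsto1$.
For the symbol $[v,y+\xi v]$ it is $(\xi-z)^{m-b}$.
Writing $F=\sum_{n>0}a(n)\ee(nz)$ with $n\in N^{-1}\Z$, we have
\begin{equation*}
\int_{i\infty}^\xi F(z)(\xi-z)^{m-b}dz=C'\sum_{n>0}\frac{a(n)}{n^{m-b+1}}\ee(n\xi),\qquad C'\ne0.
\end{equation*}
The point is that this series converges absolutely, which also justifies the termwise integration.
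Indeed, Hecke's bound $\sum_{n\leq T}|a(n)|^2=O(T^{m+2})$ gives
$\sum_{n\leq T}|a(n)|=O(T^{(m+3)/2})$,
and $m-b+1>(m+3)/2$ because $m-2b=k+2g-2\geq2$.

The form $G$ gives the terms with $n<0$ in the same way, and $\beta_x$ gives zero. Hence
\begin{equation}\label{eqn: Fourier}
\varphi([v,y+\xi v])=\sum_{n\in N^{-1}\Z}a_y(n)\ee(n\xi),\qquad \sum_n|a_y(n)|<\infty.
\end{equation}
For $n\neq0$, the $a_y(n)$ are nonzero multiples of the Fourier coefficients of $F$ and $\bar G$.
The constant term is $a_y(0)=-\beta_v(y^m(v\wedge y)^{-a})$ if $b=0$, and is zero if $b>0$.
By $\G$-invariance $a_y(n)$ depends only on $y$ modulo $N$, and \eqref{eqn: even} implies that
\begin{equation}\label{eqn: parity}
a_{-y}(-n)=a_y(n).
\end{equation}

Let $\Omega$ be the compact set of primitive vectors in $\hat M_0=M_0\otimes\hat\Z$,
with its invariant probability measure $dy$.
We push forward the measure $a_y(n)dy$ by $y\mapsto ny$ and sum over $n$.
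By \eqref{eqn: Fourier} the sum is a finite complex measure $\mu$ on the compact group $N^{-1}\hat M_0$.

Every character of this group has the form $y\mapsto\ee(\ell(y))$ for some $\ell\in\mathrm{Hom}(M_0,\Q)$,
where $\ell(y)$ is read in $(\hat\Z\otimes\Q)/\hat\Z=\Q/\Z$.
Given $\ell$, let $W$ be the orthogonal complement of the graph $\{y+\ell(y)v\,|\,y\in M_0\}$.
Then $W$ is a nondegenerate plane containing $v$, and $M(v)$ is this graph. Therefore
\begin{equation*}
\mathcal{R}\varphi(v,W)=\int_\Omega\sum_na_y(n)\ee(n\ell(y))dy=\int\ee(\ell(y))d\mu(y).
\end{equation*}
So all Fourier coefficients of $\mu$ vanish, and $\mu=0$.

The sets $n\Omega$ for $n\geq0$ are pairwise disjoint.
Restricting $\mu$ to $n\Omega$ with $n>0$, we get $a_y(n)+a_{-y}(-n)=0$.
Together with \eqref{eqn: parity}, this shows that $a_y(n)=0$ for all $n\ne0$.
Hence $F=G=0$ for every $I$.
Restricting $\mu$ to the origin, we get $\int_\Omega a_y(0)dy=0$.
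When $b=0$, this is a nontrivial linear equation for the parameters attached to the flags beginning with $\Q v$.
The $t$ orbits of lines $\Q v$ give equations in disjoint sets of parameters.
\end{proof}

\subsection{The case $a>b$}\label{ssec: a>b}

\begin{proposition}\label{prop: lower 1}
If $a>b$, then $\dim\Res(\Eis_\lambda)\geq s_\lambda+t_\lambda$.
\end{proposition}

\begin{proof}
Let $\varphi$ annihilate $\Res(\Eis_\lambda)$. Given $(v,W)$, we take $M=M(v)$.
Since $k>0$, Theorem \ref{thm: Beilinson} provides an Eisenstein symbol whose only nonzero residue is at $v$.
Then $\mathcal{R}\varphi(v,W)=0$ by Proposition \ref{prop: residue}.
By Proposition \ref{prop: inversion}, such $\varphi$ lie in a subspace of codimension $s_\lambda+t_\lambda$.
\end{proof}

\subsection{The case $a=b$}\label{ssec: a=b}

Here the residues of $u$ must have sum zero, so we need two cusps.
We choose them with the help of diamond operators.
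Let $z\in(\Z/N)^\times$. For each $I$ we take $\gamma\in\Sp(\Lambda)$
with $\gamma y\equiv zy$ mod $N\Lambda$ for all $y\in I\cap\Lambda$.
The restriction $\gamma|_I$ is unique up to $\G$ by \S\ref{ssec: modular symbol}.
So these maps define an operator $\langle z\rangle$ on $\MM$.
Its transpose preserves the boundary and the cuspidal parts.

The operator $\langle z\rangle$ preserves the summand of $I$ exactly when the scalar $z$ lies in the image of $\GL_2(\Z)$,
that is, when $z^2=\pm1$.
Thus the summands are permuted in orbits of length $\nu$.
In particular, the cuspidal parts fixed by all $\langle z\rangle$ form a space of dimension $\leq s_\lambda/\nu$.

\begin{proposition}\label{prop: lower 2}
Let $a=b$. Consider the classes $f_*\iota(u)$ where $u$ has exactly two nonzero residues,
at cusps of $Y'$ that define distinct maximal cusps of $X$.
Their images under $\Res$ span a space of dimension $\geq(1-\nu^{-1})s_\lambda$.
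\end{proposition}

\begin{proof}
Fix $(v,W)$ and $z\ne\pm1$ in $(\Z/N)^\times$, and take $M=M(v)$.
Choose $N_0$ with $N_0\Lambda\subset L\oplus(\Lambda\cap W^\perp)$.
Then $N_0M\subset\Lambda$, and every $x\in M$ can be written as $x=y+\xi v$ with $y\in\Lambda$ and $\xi\in N_0^{-1}\Z$.
We take $N'$ divisible by $N_0N$, lift $z$ to an integer prime to $N'$,
and choose a primitive vector $v'\in L$ with $v'\equiv zv$ mod $N'L$.
Since $v'\not\equiv\pm v$ mod $N$, the vectors $v,v'$ define distinct cusps of $X$.

If $zz'\equiv1$ mod $N'$, then $x-\xi z'v'\in\Lambda$.
Hence $M\subset M(v')$, and equality holds because both lattices are unimodular.
Now let $x\in M$ be primitive, and choose a primitive $x'\in M$ with $x'\equiv zx$ mod $N'M$.
The vector $y'=x'-\xi v'$ lies in $\Lambda$ and is congruent to $zy$ modulo $N$.
Thus $(v,y)$ and $(v',y')$ are frames with $(v',y')\equiv z(v,y)$ mod $N$, which means that
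\begin{equation*}
[v',x']=\langle z\rangle[v,x].
\end{equation*}
Let $u$ be an Eisenstein symbol with residue $1$ at $v$, $-1$ at $v'$, and $0$ elsewhere.
As $x\mapsto x'$ permutes the primitive vectors modulo $N'$, Proposition \ref{prop: residue} gives
\begin{equation*}
\Res(f_*\iota(u))=C\,(1-\langle z\rangle)\sum_x[v,x].
\end{equation*}
If $\varphi$ annihilates all these elements, then $\mathcal{R}(\varphi-\varphi\circ\langle z\rangle)=0$ for $z\neq\pm1$.
This also holds for $z=\pm1$, since $\langle-1\rangle=1$ when $a=b$.
By Proposition \ref{prop: inversion}, the cuspidal part of $\varphi$ is fixed by all $\langle z\rangle$.
So these $\varphi$ form a subspace of codimension $\geq s_\lambda-s_\lambda/\nu$.
\end{proof}

\section{Eisenstein cohomology in low degree}\label{sec: bound}

In this section $\lambda$ is arbitrary. We prove the following upper bound.

\begin{proposition}\label{prop: upper}
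Let $g,\lambda,i,j$ be as in Theorem \ref{thm: main} or Theorem \ref{thm: parallel}.
Then $H^i(Y,V_\lambda)/H^i_{\pure}(Y,V_\lambda)$ vanishes if $\lambda_3>0$,
and has dimension $\leq(s_\lambda+t_\lambda)\dim R^j$ if $\lambda_3=0$.
\end{proposition}

\subsection{Franke's filtration}\label{ssec: Franke}

Write $\lambda+\rho=(\mu_1>\cdots>\mu_g>0)$, where $\mu_l=\lambda_l+g+1-l$.
Let $P$ now be any proper standard parabolic subgroup of $\Sp_{2g}$, with unipotent radical $U$ and Levi subgroup
\begin{equation*}
M_P=\GL_{n_1}\times\cdots\times\GL_{n_c}\times\Sp_{2h},\qquad r=g-h\geq1.
\end{equation*}
For a Kostant representative $w$, let $V_w\subset H^{\ell(w)}(\uu,V_\lambda)$ be the corresponding $M_P$-module
and put $\chi=-w(\lambda+\rho)$.
The entries of $\chi$ are a signed permutation of the $\mu_l$, monotone in each block.
The length $\ell(w)$ is the number of roots of $\uu$ that are positive on $\chi$.
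Let $\sigma$ be the vector obtained from $\chi$ by replacing the entries of each $\GL$ block by their mean
and those of the $\Sp$ block by $0$.

Franke proved that $H^*(Y,V_\lambda)_\C$ is computed by the space of automorphic forms.
He also filtered the quotient of this space by the square integrable forms,
the graded pieces being direct summands of modules induced from the discrete spectra of the groups $M_P$
(\cite{Fr}, Theorems 14, 18 and 19).
The square integrable forms contribute only to the pure part,
by Zucker's conjecture (\cite{Lo}, \cite{S-S}) and the purity of intersection cohomology (\cite{Sa}).
We use these results in the following form.

\begin{theorem}[Franke]\label{thm: Franke}
The dimension of $H^i(Y,V_\lambda)/H^i_{\pure}(Y,V_\lambda)$ is at most that of the space of vectors of level $N$ in
\begin{equation*}
\bigoplus_{(P,w,\Pi)}\mathrm{Ind}_{P(\mathbb{A}_f)}^{\Sp_{2g}(\mathbb{A}_f)}
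\bigl(H^{i-\ell(w)}(\mathfrak{m}_P^1,K_P;\Pi_\infty\otimes V_w)\otimes\Pi_f\bigr).
\end{equation*}
Here $w$ is subject to the condition that all roots of $\uu$ are $\geq0$ on $\sigma$,
and $\Pi$ runs over the discrete automorphic spectrum of $M_P$, twisted by $\sigma$.
The algebra $\mathfrak{m}_P^1$ is the Lie algebra of $M_P$ modulo its center,
and $K_P$ is a maximal compact subgroup of $M_P(\R)$.
\end{theorem}

We also recall the classification of unitary representations with cohomology (\cite{V-Z}, \cite{Sp}).

(GL) On a block $\GL_n$, such a representation is attached to a subgroup
$\GL_{m_0}(\R)\times\prod_{l\geq1}\GL_{m_l}(\C)$.
The entries of $\chi$ in the block split into runs of consecutive integers, of lengths
$\cdots,m_2,m_1,m_0,m_1,m_2,\cdots$, which are symmetric about the mean.
The cohomology vanishes below degree $(n(n+1)/2-\kappa)/2$, where
$\kappa=m_0(m_0+1)/2+\sum_{l\geq1}m_l^2$.

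(Sp) On the block $\Sp_{2h}$, it is attached to a subgroup $\prod_l\mathrm{U}(p_l,q_l)\times\Sp_{2h-2e}(\R)$.
The highest weight of the coefficient is constant on each unitary block, and its last $h-e$ entries are zero.
The cohomology vanishes below degree
\begin{equation}\label{eqn: VZ}
eh-\frac{e(e-1)}{2}-\sum_lp_lq_l.
\end{equation}
We have $\sum p_lq_l\leq\lfloor e^2/4\rfloor$, so \eqref{eqn: VZ} is $\geq h$ when $e>0$.
When $e=0$, the representation and the coefficient are trivial.
The $\Sp$ factor of $\Pi$ is then trivial by strong approximation,
and its cohomology is that of the Lagrangian Grassmannian.
In degree $q\leq2h$ this has dimension $\dim R^{q/2}$.

The next estimate refines the root counting of Li and Schwermer \cite{L-S}.

\begin{lemma}\label{lem: degree}
Suppose that $(P,w,\Pi)$ contributes to degree $i$, with the $\Sp$ block in degree $q$.
Let $i_0$ be the number of roots of $\uu$ joining a $\GL$ block to the $\Sp$ block that are positive on $\chi$.
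Then
\begin{equation*}
i\geq\frac{r(r+1)}{2}+i_0+q,\qquad i_0\geq rh.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\alpha\mapsto\alpha'$ be the involution that reverses the coordinates in each $\GL$ block
and changes their signs in the $\Sp$ block.
It permutes the roots of $\uu$, and (GL) shows that
$\langle\chi,\alpha\rangle+\langle\chi,\alpha'\rangle=2\langle\sigma,\alpha\rangle\geq0$.
No root vanishes on $\chi$.
Hence, in any set of roots of $\uu$ stable under the involution, at least half are positive on $\chi$.
This gives $i_0\geq rh$.
It also gives at least $nn'$ positive roots joining two $\GL$ blocks of sizes $n,n'$.

Consider next the $n(n+1)/2$ roots $\varepsilon_x+\varepsilon_y$ with $x\leq y$ in a single block $\GL_n$.
For $\kappa$ of them, $x$ and $y$ belong to mutually symmetric runs (possibly both to the middle run).
For a given pair of such runs, the values $\chi_x+\chi_y$ fill an interval of integers
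which has center $\geq0$ and does not contain $0$. So these $\kappa$ roots are all positive.
At least $(n(n+1)/2-\kappa)/2$ of the others are positive.
Adding the degree from (GL), we see that the block contributes at least $n(n+1)/2$ to $i$.
The sum over all blocks and pairs of blocks is $r(r+1)/2$.
\end{proof}

The number $r(r+1)/2+r(g-r)$ increases with $r\leq g$, and equals $3g-3$ for $r=3$.
In Proposition \ref{prop: upper} we always have $g\geq 3$ and $i<3g-3$.
Therefore only $r=2$ and $r=1$ can occur.

\subsection{The case $r=2$}

Lemma \ref{lem: degree} gives $i\geq2g-1+q$, so $q<g-2=h$.
By (Sp), the representation and the coefficient of $\Sp_{2h}$ are trivial.
Thus the entries of $\chi$ in the $\Sp$ block have absolute values $h,\cdots,1$.
It follows that $\lambda=(a,b,0,\cdots,0)$ and that the other two entries are $\pm\mu_1,\pm\mu_2$.
The condition on $\sigma$ forces the first sign to be $+$.
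If the second sign is also $+$, then $i_0=4h$ and $i\geq4g-5\geq3g-3$, which is excluded.
So the entries are $\mu_1,-\mu_2$, and by the condition on $\sigma$ they form a single block $\GL_2$.

Then $\ell(w)=2g-2$, and the $\GL_2$ factor of $\Pi$ is cuspidal of weight $\mu_1+\mu_2+1=a+b+2g$,
with cohomology in degree $1$. Hence $q=2j$.
At level $N$, the sum over all such $\Pi$ gives the cuspidal cohomology of $\G_I$ with coefficients in $\Sym^{a+b+2g-2}$,
once for each cusp $I$ of corank $2$.
By \eqref{eqn: s} the total contribution is $s_\lambda\dim R^j$.

\subsection{The case $r=1$}

The entry of $\chi$ in the block $\GL_1$ is $\mu_l$ for some $l$, and $\ell(w)=2g-l$.
The coefficient of $\Sp_{2g-2}$ has highest weight
\begin{equation*}
\lambda'=(\lambda_1+1,\cdots,\lambda_{l-1}+1,\lambda_{l+1},\cdots,\lambda_g).
\end{equation*}
If $e=0$, then $\lambda'=0$. This means that $l=1$ and $\lambda=(a,0,\cdots,0)$,
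and the contribution is $t\dim R^j$.
We show that $e>0$ does not occur.

If $l\leq2$, then $i\geq(2g-2)+(g-1)=3g-3$. So let $l\geq3$.
When $\lambda_1>\lambda_2$, we have $\lambda_1'>\lambda_2'>0$.
The subgroup in (Sp) is then the product of $\mathrm{U}(1)$ and a proper subgroup of $\Sp_{2g-4}(\R)$ of the same kind.
Hence \eqref{eqn: VZ} is at least $(g-1)+(g-2)$, and $\ell(w)\geq g$ gives $i\geq3g-3$.

When $\lambda_1=\lambda_2$, we use only that $2\leq l-1\leq e\leq g-1$. This gives
\begin{equation*}
i\geq(2g-1-e)+e(g-1)-\frac{e(e-1)}{2}-\frac{e^2}{4}.
\end{equation*}
The right side is concave in $e$.
Its values at $e=2$ and $e=g-1$ are $4g-7$ and $g+(g^2-1)/4$.
Both exceed $2g-1$ for $g\geq4$, and both exceed $3g-4$ for $g\geq6$.
This contradicts the hypothesis of Theorem \ref{thm: parallel}.
The proof of Proposition \ref{prop: upper} is now complete.

\section{Hodge classes and higher modular units}\label{sec: proof}

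We can now put the two bounds together. It remains to take the factor $R^j$ into account.

\begin{lemma}\label{lem: tautological}
If $0\leq 2j<g-2$, then $\dim(R^j\cdot\Eis_\lambda)\geq\dim R^j\cdot\dim\Res(\Eis_\lambda)$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{ssec: residue map}.
On $(\G\cap P)\backslash\D$, the Hodge bundle is an extension of a flat bundle pulled back from the open surface $B_I$
by the Hodge bundle of $\G_0\backslash\D_{H_0}$.
So $R^j$ acts on \eqref{eqn: van Est} through $H^{2j}(\G_0,\Q)$.
The map $R^j\to H^{2j}(\G_0,\Q)$ is injective.
Indeed, $R^j_\C$ is the space of invariant $2j$-forms on $\D_{H_0}$, which injects into the $L^2$-cohomology.
By Zucker's conjecture the latter agrees with the ordinary cohomology below the codimension $g-2$ of the boundary.

Restrict a class of degree $2g-1+2j$ to each $\G\cap P$, take the component $q=2g-2$, apply $\pi_I$,
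and project to $H^1(\G_I,S_I)\otimes H^{2j}(\G_0,\Q)$.
This linear map sends $\zeta\cdot c$ to $\Res(c)\otimes\zeta$ for $\zeta\in R^j$ and $c\in\Eis_\lambda$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: parallel}]
If $\lambda_3>0$ or $R^j=0$, the cohomology is pure by Proposition \ref{prop: upper}.
Otherwise $0\leq2j<g-2$. By Lemma \ref{lem: motivic},
$R^j\cdot\Eis_\lambda$ is a Tate substructure that injects into $H^i/H^i_{\pure}$.
Lemma \ref{lem: tautological} and Proposition \ref{prop: upper} then give
\begin{equation*}
\dim R^j\cdot\dim\Res(\Eis_\lambda)\leq\dim(R^j\cdot\Eis_\lambda)\leq
\dim(H^i/H^i_{\pure})\leq(s_\lambda+t_\lambda)\dim R^j.
\end{equation*}
When $a>b$, Proposition \ref{prop: lower 1} forces equality throughout, which is Theorem \ref{thm: main}.
When $a=b$, Proposition \ref{prop: lower 2} gives Theorem \ref{thm: parallel}.
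\end{proof}

\begin{remark}
The decomposition in Theorem \ref{thm: main} holds for every neat congruence subgroup of $\Sp(H)$,
hence for all polarization types.
Such a group contains some $\Sp(\Lambda,N)$.
The transfer map is a surjective morphism of mixed Hodge structures,
is $R$-linear, and takes classes from product loci to classes from product loci.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: units}]
Let $\mathcal{U}\subset CH_d(Y,1)_\Q=CH^g(Y,1)_\Q$ be the span of the higher modular units of \cite{Ma} \S 5.
These are the pushforwards by $f$ of the units on $Y'$ whose divisor is supported at
two cusps defining distinct maximal cusps of $X$.
Up to scalars, their classes in $H^{2g-1}(Y,\Q)$ are those of Proposition \ref{prop: lower 2} with $\lambda=0$.
So the image of $\mathcal{U}$ in cohomology has dimension $\geq(1-\nu^{-1})s_0$.

We have $\nu=1$ only when $N$ divides $24$ or $10$.
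For the other levels $N\geq7$, and then $(1-\nu^{-1})s_0\geq s_0/2>t$.
Finally, consider the localization sequence
\begin{equation*}
CH_d(X,1)_\Q\to CH_d(Y,1)_\Q\stackrel{\delta}{\to}CH_d(X-Y)_\Q\to CH_d(X)_\Q.
\end{equation*}
The third term has dimension $t$ and the last map is nonzero, so $\delta$ has rank $\leq t-1$.
Thus a subspace of $\mathcal{U}$ of codimension $\leq t-1$ lifts to $CH_d(X,1)_\Q$.
This proves the last assertion.
\end{proof}

Decomposable cycles and cycles supported on the boundary have trivial class in $H^{2g-1}(Y,\Q)$.
The cycles on $X$ obtained above are therefore independent modulo both.

\end{document}
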